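\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[The long-time curvature bound in dimension 3]{A short proof of the long-time curvature bound for 3 dimensional Ricci flow}
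\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamler proved that a $3$ dimensional Ricci flow with surgery whose initial manifold has a certain topological property $\TT_2$ undergoes finitely many surgeries and eventually satisfies $|{\Rm}|<Ct^{-1}$. We give a short proof under the weaker assumption that no prime summand is a Nil or Sol manifold. We use Perelman's estimates only for closed manifolds, and we do not decompose the thin part. The main new step is a curvature estimate on long thin tubes, which we derive from the lower bound on the scalar curvature by means of a harmonic function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the main result}
This paper gives a new proof of the main theorem of \cite{Bam2}. Informally, we show the following; the precise version is Theorem \ref{Thm:main}.
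\begin{quote}
\textit{On a closed, orientable $3$-manifold without Nil or Sol summands, the Ricci flow with surgery eventually stops needing surgeries, and from then on its curvature is $O(t^{-1})$.}
\end{quote}

Perelman \cite{Per1,Per2,Per3} constructed the Ricci flow with surgery and split its late time-slices into an almost hyperbolic thick part and a locally collapsed thin part. This was enough for geometrization, but it gave no curvature bound on the thin part and left open whether the surgeries ever stop. Lott \cite{Lot1} and Lott and \v{S}e\v{s}um \cite{LS} described the long-time behaviour under curvature, diameter or symmetry assumptions. Bamler proved that the surgeries stop and that $|{\Rm}|<Ct^{-1}$, first when all geometric pieces are hyperbolic \cite{Bam1}, then under property $\TT_2$ \cite{Bam2}, and finally in general \cite{Bam3,Bam4}. Later work such as \cite{Lot2} takes this result as an input, and we know of no other proof.

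Bamler extends Perelman's estimates to flows with boundary, decomposes the thin part by collapsing theory, studies the topology of the pieces, and then improves the curvature control on certain solid tori in several rounds. We need none of these steps. In the terminology of \cite[Section 2]{Bam2}, our result is as follows.

\begin{Theorem}\label{Thm:main}
For every surgery model there is a continuous function $\delta:[0,\infty)\to(0,\infty)$ with the following property. Let $\MM$ be a Ricci flow with surgery on $[0,\infty)$ that has normalized initial conditions and is performed by $\delta(t)$-precise cutoff. Suppose that no prime summand of $\MM(0)$ is a Nil or Sol manifold, as is the case if $\MM(0)$ has property $\TT_2$.

Then $\MM$ has finitely many surgeries, and there are $T,C<\infty$ such that $|{\Rm}|<Ct^{-1}$ on $\MM(t)$ for all $t\geq T$.
\end{Theorem}

Besides standard tools, we cite Perelman's results, including the statement of geometrization, and three general theorems of Hempel, Guth and Kapovich--Leeb. These inputs are stated in sections \ref{sec:flows}--\ref{sec:Perelman}. Section \ref{sec:thin} describes the thin points of long geodesics, section \ref{sec:tools} contains the curvature estimate, and section \ref{sec:prep} contains the area estimates. The theorem is proved in section \ref{sec:main}.

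\subsection{Remarks on the topological assumption}
Property $\TT_2$ requires every aspherical prime summand $M$ to admit a \emph{filling map} \cite[Definitions 1.3, 1.4]{Bam2}. If $M$ has no hyperbolic piece, this is a $\pi_1$-injective map from a closed, orientable, possibly disconnected surface without spherical components. One of the conditions on it is that, for every regular fiber of every Seifert decomposition of $M$, some component carries no loop homotopic to a non-zero multiple of that fiber.

Nil and Sol manifolds admit no such map. Their fundamental groups are virtually solvable, so all components would be tori. In the Nil case every subgroup $\IZ^2$ contains a non-zero multiple of the Seifert fiber, since the group contains no $\IZ^3$. In the Sol case we obtain a Seifert decomposition by cutting along a fiber torus. Every subgroup $\IZ^2$ is commensurable with the fundamental group of this torus, and so it again contains a non-zero multiple of the Seifert fiber.

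Hence Theorem \ref{Thm:main} contains the main theorem of \cite{Bam2}. It also covers, for example, all $\td{SL}_2$-manifolds and all non-geometric graph manifolds. It does not cover the Nil and Sol cases of \cite{Bam4}, because Lemma \ref{Lem:Hadamard} fails for them.

\subsection{Outline of the proof}
Let $r(x,t)$ be the scale on which the universal cover has bounded geometry near $x$. We have to show that $r\geq c\sqrt t$. By Guth's theorem this holds at some point of each late time-slice. If it fails elsewhere, join the two points by a minimizing geodesic. Where $r/\sqrt t$ is small but fixed, the splitting theorem shows that this geodesic runs through a long thin tube of compressible tori.

We foliate the tube by the level sets of a harmonic function. The Bochner identity, in the form used by Stern \cite{Ste} and Munteanu--Wang \cite{MW}, shows that the square root of their area is almost concave. This bounds the curvature in $L^1$ along the tube. It also shows that the length of the tube can be detected from the volumes on its two sides, and these volumes cannot drop much as we go back in time. A point-picking argument in the style of Perelman now yields a pointwise curvature bound, independent of the thickness of the tube. So the tube persists backwards over any interval $[t/L,t]$.

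At time $t/L$ we find a short geodesic loop in the tube that spans a disk of area $O(t/L)$. Hamilton's estimate \cite{Ham} forces this area to become negative before time $t$, which is absurd.

Passing to the universal cover and playing the persistence of a tube against a minimal disk are Bamler's ideas \cite{Bam1,Bam2}. The plan of bounding the disk by the area of a $2$-complex is also his, and section \ref{sec:prep} has counterparts in parts B and C of \cite{Bam4}. Our proofs of these bounds are different. We move the edges of the complex by curve shortening, using the ramps of \cite{AG,Per3}, and we take distance spheres in a Hadamard manifold in place of his combinatorial construction.

\section{Ricci flows with surgery}\label{sec:flows}
We write $R$ for the scalar curvature and $|{\Rm}|$ for the largest absolute value of a sectional curvature. A set \emph{survives} until time $t'$ if it can be followed to that time without meeting a surgery. The parabolic neighborhood $P(x,t,\rho,-\Delta t)$ is \emph{non-singular} if $B(x,t,\rho)$ survives until time $t-\Delta t$. Surgery times are discrete. We use the following standard facts.

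\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item (Pinching, \cite{Ham,Per2}.) We have $R\geq-\frac3{2t}$, and $\sec\geq-\eta|{\Rm}|-C(\eta)t^{-1}$ for every $\eta>0$. In particular $|{\Rm}|\leq R+Ct^{-1}$.
\item Each surgery cap is attached to a neck of scale at most $\delta(t)$. So for fixed $w>0$ and large $t$, a connected subset of $\MM(t)$ on which $|{\Rm}|\leq w^{-2}t^{-1}$ contains no surgery point, provided that it is a whole component or has diameter at least $w\sqrt t$.
\item (\cite{Per3}, \cite[Proposition 15.12 and Chapter 18]{MT}.) After some time $T_1$, each component is a $3$-sphere or an aspherical prime summand of $\MM(0)$. Each sphere disappears in finite time. The aspherical components persist, and their surgeries are trivial, that is, they replace balls by caps. (As in \cite{Bam2}, this includes splitting off a $3$-sphere.) If $T$ is such a surgery time and $\chi>0$, then for $t<T$ close to $T$ there is a $(1+\chi)$-Lipschitz map from the time-$t$ component to the time-$T$ component which is the identity outside the balls and maps them onto the caps.
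\end{enumerate}

We fix one aspherical component $M(t)\approx M$, $t\geq T_1$, and put $\Gamma=\pi_1(M)$. Constants $c>0$ and $C<\infty$ may change from line to line. They never depend on $t$ or on the point under consideration, and $a\asymp b$ means $cb\leq a\leq Cb$.

By (F1) and (F3), if a separating surface in $M(t)$ survives until a time $t'\in[t/2,t]$, then each of its sides $U$ satisfies
\begin{equation}\label{eq:vol}
\vol_{t'}U\geq (t'/t)^{3/2}\vol_tU\geq\tfrac13\vol_tU.
\end{equation}

\section{Preliminaries on $3$-dimensional topology}\label{sec:top}
The manifold $M$ is irreducible, and $\Gamma$ is torsion-free. By geometrization and \cite{Hem}, $\Gamma$ is residually finite. A compressible embedded torus in $M$ bounds a solid torus or lies in a ball \cite[Section 1.2]{Hat}. So if the image of its fundamental group in $\Gamma$ is infinite cyclic, then it bounds a $\pi_1$-injective solid torus, and in particular it separates $M$.

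Guth's theorem \cite[Corollary 3]{Gut} states that for every metric on a closed aspherical $3$-manifold and every $\rho>0$, the universal cover contains a $\rho$-ball of volume at least $c\rho^3$, where $c$ is universal.

The assumption that $M$ is neither Nil nor Sol enters only through the next lemma.

\begin{Lemma}\label{Lem:Hadamard}
Fix a metric on $M$.
\begin{enumerate}[label=(\alph*)]
\item $\td M$ is bilipschitz homeomorphic to a Hadamard manifold.
\item There is a $c>0$ such that $\dist(x,\gamma^nx)\geq c|n|$ for all $x\in\td M$, $\gamma\in\Gamma\setminus\{1\}$ and $n\in\IZ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Neither claim depends on the metric. By subadditivity it is enough to prove (b) asymptotically as $n\to\infty$. Both claims are clear for nonpositively curved metrics, so by geometrization two cases remain.

The metric $y^{-2}(dx^2+dy^2)+(dz+y^{-1}dx)^2$ of $\td{SL}_2$ is bilipschitz to the product metric of $\IH^2\times\IR$ in the same coordinates. If $M$ is modeled on $\td{SL}_2$, then $\gamma$ either projects to a hyperbolic element of a fixed cocompact Fuchsian group, or has a power of bounded exponent that translates the fibers non-trivially. In both cases (b) follows.

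Suppose now that $M$ is not geometric. Kapovich and Leeb \cite[Theorem 1.1]{KaL} construct a bilipschitz homeomorphism from $\td M$ to the universal cover of a closed nonpositively curved $3$-manifold that preserves the canonical decompositions. This gives (a). It also shows that the lifted pieces are undistorted in $\td M$, because in nonpositive curvature they can be taken convex. If $\gamma$ has no fixed point in the dual tree, then $x$ and $\gamma^nx$ are separated by at least $|n|$ walls, and the walls are a definite distance apart. Otherwise $\gamma^2$ preserves a lifted piece. Each piece has a nonpositively curved metric with totally geodesic boundary \cite{Lee}, so (b) holds in that piece, and hence in $\td M$.
\end{proof}

\section{Perelman's long-time estimates and the universal cover}\label{sec:Perelman}
\subsection{Perelman's estimates}
We choose $\delta(t)$ so that the next two propositions hold. They collect \cite[6.3, 6.8, 7.2, 7.3]{Per2}; see \cite[Sections 84--91]{KL} for detailed proofs. Perelman's proofs apply equally to flows with precise cutoff, as is checked in part A of \cite{Bam4}.

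\begin{Proposition}[Perelman]\label{Prop:Per}
For $A<\infty$ and $w>0$ there are positive constants $\bar r(A)$, $\tau(A)$, $K(A)$, $\kappa(A,w)$ and $T(A,w)$, independent of the flow, with the following property. Let $t\geq T$ and $\rho\leq\sqrt t$. Suppose that $B=B(x,t,\rho)$ satisfies $\sec\geq-\rho^{-2}$ and $\vol B\geq A^{-1}\rho^3$.
\begin{enumerate}[label=(\alph*)]
\item If $w\sqrt t\leq\rho\leq\bar r\sqrt t$, then $P(x,t,A\rho,-\tau\rho^2)$ is non-singular and $|{\Rm}|\leq K\rho^{-2}$ there.
\item If $\rho\geq w\sqrt t$, then the flow is $\kappa$-noncollapsed on scales less than $\kappa\sqrt t$ at all points of $B(x,t,A\sqrt t)$.
\item If $\inf_B\sec=-\rho^{-2}$, then $\rho\geq\bar r\sqrt t$.
\end{enumerate}
\end{Proposition}

Here $\kappa$-noncollapsedness at $y$ on the scale $\rho'$ means that $\vol B(y,t,\rho')\geq\kappa\rho'^3$ whenever $P(y,t,\rho',-\rho'^2)$ is non-singular with $|{\Rm}|\leq\rho'^{-2}$.

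The second proposition says that the thick part is hyperbolic and has incompressible cusps.

\begin{Proposition}[Hamilton, Perelman]\label{Prop:thick}
Let $w>0$, $t_i\to\infty$ and $x_i\in M(t_i)$. Suppose that the injectivity radius of $M(t_i)$ at $x_i$ is at least $w\sqrt{t_i}$ and that $|{\Rm}|\leq w^{-2}t_i^{-1}$ on $B(x_i,t_i,w\sqrt{t_i})$. Then the universal covers $(\td M,t_i^{-1}g(t_i),\td x_i)$ converge smoothly to the hyperbolic space of curvature $-\frac14$.
\end{Proposition}

Proposition \ref{Prop:Per} also holds for balls in $\td M(t)$. Indeed, $M$ is a connected summand of the initial manifold, and necks and caps lift to covers. So every finite cover of $M(t)$ is a component of a time-slice of a finite cover of $\MM$, which again has normalized initial conditions and $\delta(t)$-precise cutoff. By residual finiteness, any given ball of $\td M(t)$ embeds in one of these covers, and the constants are the same for all of them.

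\subsection{The regularity scale}
\begin{Definition}
For $x\in M(t)$, let $r(x,t)$ be the supremum of all $\rho\leq\sqrt t$ such that on $B(\td x,t,\rho)\subset\td M(t)$ we have $|{\Rm}|\leq\rho^{-2}$ and the injectivity radius of $\td M(t)$ is at least $\rho$.

A statement holds \emph{at thin late points} if there is a $\theta>0$ such that for every $w>0$ there is a $T<\infty$ for which it holds at all $(x,t)$ with
\[ t\geq T\qquad\text{and}\qquad w\sqrt t\leq r(x,t)\leq\theta\sqrt t. \]
\end{Definition}

The thresholds $\theta$ and $T$ may depend on the other parameters of the statement. In such statements we abbreviate $r=r(x,t)$. The function $r(\cdot,t)$ is positive and $1$-Lipschitz. By \cite{CGT}, an upper curvature bound together with a lower volume bound in $\td M(t)$ gives a lower bound on $r$.

\begin{Lemma}\label{Lem:thickpoint}
There is a $w_0>0$ such that $\max r(\cdot,t)\geq w_0\sqrt t$ for all large $t$.
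\end{Lemma}

\begin{proof}
Let $\rho(x)$ be the largest $\rho\leq\sqrt t$ with $\sec\geq-\rho^{-2}$ on $B(x,t,\rho)$. This function is $1$-Lipschitz. Choose a smooth function $\varphi$ with $\rho/2\leq\varphi\leq\rho$. In the metric $\varphi^{-2}g(t)$, the ball of radius $\frac1{10}$ around $\td x$ lies in $B(\td x,t,\rho(x)/2)$, where $\varphi\asymp\rho(x)$. Guth's theorem for this metric therefore gives a point with $\vol B(\td x,t,\rho(x))\geq c\rho(x)^3$. Proposition \ref{Prop:Per}(c) gives $\rho(x)\geq c\sqrt t$. Part (a), applied on a slightly smaller scale, gives $r(x,t)\geq c\sqrt t$.
\end{proof}

\begin{Lemma}\label{Lem:basic}
Let $A<\infty$ and $\eps>0$. At thin late points:
\begin{enumerate}[label=(\alph*)]
\item $r(\cdot,t)\geq r/C(A)$ on $B(x,t,Ar)$, and $\vol B(x,t,Ar)\leq C(A)\vol B(x,t,r)$;
\item there is a non-contractible loop through $x$ of length less than $\eps r$.
\end{enumerate}
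\end{Lemma}

\begin{proof}
Part (a) follows from Proposition \ref{Prop:Per}(a) in $\td M(t)$ and volume comparison. If (b) failed for a fixed $w$ along a sequence $t_i\to\infty$, then Proposition \ref{Prop:thick} would give $r(x_i,t_i)/\sqrt{t_i}\to1$. So $\theta=\frac12$ works.
\end{proof}

\section{The analysis of the thin part}\label{sec:thin}
Let $\sigma$ be a unit speed minimizing geodesic in $M(t)$ from $p$ to $q$, and let $u$ solve $\Delta u=\delta_p-\delta_q$ on $M(t)$. We call the level sets $\Sigma_s=\{u=u(\sigma(s))\}$ the \emph{leaves} of $\sigma$. The union of the leaves $\Sigma_s$, $s\in I$, is the \emph{slab over} $I$.

\begin{Lemma}\label{Lem:neck}
For every $\eps>0$ there is an $A(\eps)<\infty$ such that the following holds at thin late points. Suppose that $x=\sigma(0)$ has distance at least $A(\eps)r$ from $p$ and $q$. Let $N$ be the slab over $I=[-r/\eps,r/\eps]$.
\begin{enumerate}[label=(\alph*)]
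\item The leaves in $N$ are tori of diameter less than $3r$, and they separate $p$ from $q$. The slab $N$ contains $B(x,t,r/2\eps)$. It is $(1+\eps)$-bilipschitz to the product of a flat torus with $I$, by a map that takes $\Sigma_s$ to the slice over $s$.
\item On $N$, the functions $r(\cdot,t)$ and $|\nabla u|>0$ are constant up to a factor $1+\eps$, and the angle between $\nabla u$ and $\sigma'$ is less than $\eps$.
\item $\Sigma_0$ is conformal to a flat torus, with conformal factor within $\eps$ of $1$. The map $\pi_1(\Sigma_0)\to\Gamma$ has infinite cyclic image. Its kernel is generated by a loop, the \emph{meridian}, whose length in the flat metric is between $r$ and $3r$.
\item $P(x,t,r/\eps,-r^2/\eps^2)$ is non-singular and $|{\Rm}|\leq\eps^2r^{-2}$ there.
\end{enumerate}
\end{Lemma}

We call $x$ an \emph{$\eps$-neck point} of $\sigma$ if (a)--(d) hold, and simply a \emph{neck point} if they hold with $\eps=\frac1{100}$.

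\begin{proof}
Suppose not. Then there are counterexamples with $A_i\to\infty$ and $r_i/\sqrt{t_i}\to0$, where $t_i$ is as large as we like in terms of $\sqrt{t_i}/r_i$. Rescale so that $r_i=1$. We pass to subsequences freely.

\emph{Step 1: The limit.} By Lemma \ref{Lem:basic}(a), Proposition \ref{Prop:Per}(a) and Shi's estimates, $(\td M(t_i),\td x_i)$ converges smoothly to a complete manifold $X$. By (F1) it has $\sec\geq0$. The lifts of $\sigma_i$ converge to a line, so $X=\IR\times Y$. Let $s$ be the first coordinate. The $\Gamma$-invariant functions
\[ b_i=\dist(p_i,\cdot)-\dist(p_i,x_i) \]
converge to a $1$-Lipschitz function that equals $s$ on the line, and hence everywhere. So the deck groups converge to a closed group $G$ of isometries that preserves $s$ and thus acts on $Y$.

By Lemma \ref{Lem:basic}(b) there are non-trivial deck transformations whose displacement at $\td x_i$ tends to $0$. They have infinite order, so their powers produce an unbounded connected subset of a $G$-orbit. Hence the identity component $G_0$ has unbounded orbits. The curvature of $Y$ is non-negative, $G_0$-invariant and, by Cohn-Vossen's inequality, integrable. So it vanishes. Since $Y$ is orientable and non-compact and $r_i=1$, it is the flat cylinder of circumference $2$. The group $G_0$ acts on it by translations, with $1$-dense orbits.

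By Proposition \ref{Prop:Per}(a), applied at every point, the flows converge on $X\times(-\tau,0]$ for a universal $\tau>0$. The limit has $\sec\geq0$ and is flat at time $0$. By the strong maximum principle it is flat and static. Repeating this from time $-\tau/2$, and so on, gives (d).

\emph{Step 2: Level sets.} Let $\beta_i$ be $\Gamma$-invariant functions, defined on larger and larger balls, that vanish at $\td x_i$ and converge smoothly to $s$. Mollifying $b_i$ gives one such sequence. Since the $G_0$-orbits are $1$-dense in $Y$, the set
\[ T_i=\{\beta_i=0\}\cap B(x_i,10)\subset M(t_i) \]
lies in $B(x_i,2)$. It is therefore a closed, connected, orientable surface. Its diameter is less than $3$ and its curvature tends to $0$. By Gauss--Bonnet it is a torus, and its uniformizing conformal factor tends to $1$.

The component of the preimage of $T_i$ through $\td x_i$ converges to $Y$. So it is a cylinder whose shortest essential loop has length close to $2$. As $\Gamma$ is torsion-free, $T_i$ satisfies (c). By section \ref{sec:top} it separates $M(t_i)$. Since $\sigma_i$ crosses it exactly once, it separates $p_i$ from $q_i$. The same applies to the other levels in any bounded range, and the gradient flow of $\beta_i$ gives an almost isometric product structure.

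\emph{Step 3: The harmonic function.} Let $v_i$ be the positive multiple of $u_i-u_i(x_i)$ whose oscillation on the region $\{|\beta_i|\leq1\}$ around $T_i$ equals $2$. By the maximum principle, $v_i\leq2$ on the side of $T_i$ containing $p_i$, and $v_i\geq-2$ on the other side. By Harnack's inequality in $\td M(t_i)$, the $v_i$ converge smoothly to a $G_0$-invariant harmonic function $v$ on $X$. It is bounded above for $s\leq0$ and below for $s\geq0$.

The quotient $X/G_0$ is a line or a flat cylinder. The one-sided bounds rule out exponentially growing Fourier modes at either end. So $v$ is linear in $s$, and the normalization gives $v=s$. We may thus take $\beta_i=v_i$ in Step 2. By the maximum principle the level sets in question have no other components. Hence (a)--(c) hold for large $i$, a contradiction.
\end{proof}

\begin{Lemma}\label{Lem:distance}
For all $w>0$ and $D<\infty$ there is a $w'>0$ such that the following holds for large $t$. If $r(x,t)\geq w\sqrt t$, then $r(\cdot,t)\geq w'\sqrt t$ on $B(x,t,D\sqrt t)$.
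\end{Lemma}

\begin{proof}
By Proposition \ref{Prop:Per}(b), the universal cover is $\kappa(w,D)$-noncollapsed on this ball on scales less than $\kappa\sqrt t$. Choose $\eps\ll\kappa$, then $\theta$ small in terms of $\eps$ and $w$, and then $w'$ small in terms of $\eps$ and $\theta$.

Suppose that $r(y,t)<w'\sqrt t$ for some $y$ in the ball. A minimizing geodesic from $x$ to $y$ contains a point $x'$ with $r':=r(x',t)=\theta\sqrt t$. Its distance from $x$ is at least $A(\eps)r'$, because $r$ is $1$-Lipschitz. So is its distance from $y$, by Lemma \ref{Lem:basic}(a). Thus $x'$ is an $\eps$-neck point. For $\rho=r'/2\eps$, Lemma \ref{Lem:neck}(d), (a) and (c) give
\[ \kappa\rho^3\leq\vol B(\td x',t,\rho)\leq Cr'\rho^2. \]
Hence $\kappa\leq C\eps$, a contradiction.
\end{proof}

Read in both directions, this lemma shows that a statement which holds at thin late points also holds at all points within distance $D\sqrt t$ of thin late points, after adjusting $\theta$ and $T$. We use this without further comment.

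\begin{Definition}
A point $(x,t)$ is \emph{$d$-deep} if $x$ lies within distance $4r(x,t)$ of the midpoint of a minimizing geodesic $\sigma:[-d,d]\to M(t)$.
\end{Definition}

\begin{Corollary}\label{Cor:deep}
Given $\eps>0$ and $C_1<\infty$, there is an $A<\infty$ such that for every $D<\infty$ the following holds at thin late points, whenever $Ar\leq d\leq D\sqrt t$.
\begin{enumerate}[label=(\alph*)]
\item We have $r(\cdot,t)\leq\eps d$ on $B(x,t,3d)$. A point of this ball that lies on a minimizing geodesic, at distance at least $d/4$ from its endpoints, is an $\eps$-neck point of it.
\item If a minimizing geodesic meets $B(x,t,C_1r)$ and its endpoints lie outside $B(x,t,2d)$, then $(x,t)$ is $d$-deep.
\end{enumerate}
\end{Corollary}

\begin{proof}
If $r(y,t)>\eps'd$ for some $y\in B(x,t,3d)$, then Lemma \ref{Lem:basic}(a) at $y$ gives $r\geq d/C(\eps')$. For large $A$ this is false, and (a) follows from Lemma \ref{Lem:neck}. In (b), the geodesic therefore has an arbitrarily precise neck point in $B(x,t,C_1r)$, and its scale is comparable to $r$. So $x$ lies on one of the leaves there, and hence within $4r$ of the geodesic.
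\end{proof}

\section{The main tools}\label{sec:tools}
\subsection{Almost concavity of the area of the leaves}
\begin{Lemma}\label{Lem:concave}
Let $d\leq\sqrt t$. Let $[s_1,s_2]$ be an interval of length at most $10d$ on which a minimizing geodesic $\sigma$ in $M(t)$ consists of neck points.
\begin{enumerate}[label=(\alph*)]
\item If $s_1\leq s'\leq s\leq s_2-d$, then $\area\Sigma_{s'}\leq C\area\Sigma_s$.
\item On $I=[s_1+d,s_2-d]$, the functions $\area\Sigma_s$ and $r(\sigma(s),t)$ are constant up to a factor $C$, and
\[ \int_I\Big(\frac1{\area\Sigma_s}\int_{\Sigma_s}|{\Rm}|\Big)ds\leq\frac Cd. \]
\end{enumerate}
\end{Lemma}

\begin{proof}
Rescale so that $t=1$. We first parameterize the leaves $\Sigma$ by the value of $u$ and write a dot for the corresponding derivative. Each leaf has flux $\int_\Sigma|\nabla u|=1$. Put
\[ m=\int_\Sigma|\nabla u|^2,\qquad W=\int_\Sigma\frac{|\nabla^2u|^2}{|\nabla u|^2}. \]
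By Lemma \ref{Lem:neck}(b), both $|\nabla u|$ and $1/\area\Sigma$ equal $m$ up to a factor close to $1$. The Bochner formula and the Gauss equation give
\[ \Delta|\nabla u|=\frac{|\nabla^2u|^2+(R-2K_\Sigma)|\nabla u|^2}{2|\nabla u|}, \]
where $K_\Sigma$ is the Gauss curvature. Let $\nu=\nabla u/|\nabla u|$. The leaves are tori, so the divergence theorem and Gauss--Bonnet yield
\[ \dot m=\int_\Sigma\nabla^2u(\nu,\nu),\qquad \ddot m=\int_\Sigma\frac{\Delta|\nabla u|}{|\nabla u|}=\frac W2+\frac12\int_\Sigma R. \]
Since $\nabla^2u$ is trace-free, $\nabla^2u(\nu,\nu)^2\leq\frac23|\nabla^2u|^2$. Hence $\dot m^2\leq\frac23mW$.

Now use the parameter $\varsigma$ with $d\varsigma=du/m$, and write a prime for $d/d\varsigma$. By Lemma \ref{Lem:neck}(b), $\varsigma$ is $2$-bilipschitz to $s$. The function $z=m^{-1/2}\asymp(\area\Sigma)^{1/2}$ satisfies
\[ z''=-\frac z2\Big(m\ddot m-\frac{\dot m^2}2\Big)\leq-zm\Big(\frac W{12}+\frac14\int_\Sigma R\Big). \]
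Let $F$ be the average of $|\nabla^2u|^2/|\nabla u|^2+|{\Rm}|$ over $\Sigma$. By (F1), the function $\psi=z'/z$ satisfies
\begin{equation}\label{eq:Riccati}
\psi'+\psi^2+cF\leq C.
\end{equation}
Since $\psi$ is finite on the whole interval, Riccati comparison gives $\psi\geq-C/d$ on $[s_1,s_2-d]$ and $\psi\leq C/d$ on $[s_1+d,s_2]$. This proves (a) and the claim about areas in (b). Integrating \eqref{eq:Riccati} gives $\int_IF\leq C/d$, which contains the curvature bound.

It remains to compare the scales. Identify the leaves by the flow of $\nabla u/|\nabla u|^2$. Let $\alpha$ be the harmonic $1$-form on $\Sigma$ in a primitive integral class that vanishes on the meridian, and put $E=\int_\Sigma|\alpha|^2$. Harmonicity and $E$ are conformally invariant, and on a flat torus $\alpha$ is parallel. So Lemma \ref{Lem:neck}(c) gives
\[ |\alpha|^2\leq\frac{CE}{\area\Sigma},\qquad E\asymp\frac{r(\sigma(s),t)^2}{\area\Sigma}. \]
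The $\varsigma$-derivative of the metric of $\Sigma$ is bounded by $C|\nabla^2u|/|\nabla u|$, and $\alpha$ minimizes the energy in its class. Hence $|(\log E)'|\leq C\sqrt F$. By Cauchy--Schwarz, $\log E$ has bounded oscillation on $I$, and so does $\log r$.
\end{proof}

\subsection{Detecting depth by volume}
\begin{Lemma}\label{Lem:volume}
For every $C_1<\infty$ there are $A<\infty$ and $c>0$ such that the following holds at thin late points. Let $Ar\leq d\leq\sqrt t$ and $b=r^{-1}\vol B(x,t,r)$. Suppose that a closed connected surface $\Sigma\subset B(x,t,C_1r)$ through $x$ divides $M(t)$ into two parts, each of volume at least $db$. Then $(x,t)$ is $cd$-deep.
\end{Lemma}

\begin{proof}
Let $U_\pm$ be the closures of the two parts. Let $p_\pm\in U_\pm$ be at maximal distance $d_\pm$ from $x$, where $d_-\leq d_+$. We claim that
\begin{equation}\label{eq:claim}
\vol U_-\leq C(d_-+r)b\qquad\text{if }d_-\leq\sqrt t.
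\end{equation}
For large $A$ this gives $d_-\geq2cd$. A minimizing geodesic from $p_-$ to $p_+$ meets $\Sigma$, so the lemma then follows from Corollary \ref{Cor:deep}(b).

If $d_-/r$ is bounded, then \eqref{eq:claim} follows from Lemma \ref{Lem:basic}(a). So assume that $d_-/r$ is large. Choose $q\in U_+$ at distance $d_-$ from $x$, and a minimizing geodesic $\sigma$ from $p_-$ to $q$ with $\sigma(0)\in\Sigma$. Put $A_0=A(\frac1{100})$, and let $s_1$ be the largest $s<0$ with
\[ \dist(p_-,\sigma(s))=A_0\,r(\sigma(s),t). \]
By Corollary \ref{Cor:deep}(a) and Lemma \ref{Lem:neck}, we have $s_1<-d_-/2$, and $[s_1,d_-/2]$ consists of neck points. Also $\area\Sigma_0\leq Cb$ by Lemma \ref{Lem:basic}(a). By Lemma \ref{Lem:concave}, all leaves of the slab $N$ over $[s_1,d_-/4]$ have area at most $Cb$. Hence $\vol N\leq Cd_-b$.

The slab $N$ contains $\Sigma$. So the component of $M(t)\setminus N$ containing $q$ lies in $U_+$. Let $y'$ be a point of $U_-$ in the other component, and put $y=\sigma(s_1)$ and $r_1=r(y,t)$. Every path from $y'$ to $x$ crosses $\Sigma_{s_1}$, so
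\[ \dist(y',y)+\dist(y,x)-6r_1\leq\dist(y',x)\leq\dist(p_-,x)\leq A_0r_1+\dist(y,x). \]
Thus all such points lie within distance $(A_0+6)r_1$ of $y$. By Lemma \ref{Lem:basic}(a), they occupy a volume of at most $Cr_1\area\Sigma_{s_1}\leq Cd_-b$. This proves \eqref{eq:claim}.
\end{proof}

The next lemma carries depth backwards in time. It requires no information about the flow outside a short slab.

\begin{Lemma}\label{Lem:step}
There is a $c_0\in(0,\frac12)$ such that the following holds at thin late points. Let $(x,t)$ be $d$-deep with geodesic $\sigma$, where $d\leq\sqrt t$. Let $r/c_0\leq\rho\leq c_0d$, let $N$ be the slab over $[-\rho,\rho]$, and let $t'\in[t-\rho^2,t]$. If $t'<t$, assume that $N$ survives until time $t'$ and that $|{\Rm}|\leq\rho^{-2}$ on $N\times[t',t]$.

Then for every $x'\in N$, the point $(x',t')$ is $c_0d$-deep and $c_0r\leq r(x',t')\leq r/c_0$.
\end{Lemma}

\begin{proof}
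If $c_0$ is small, then by Corollary \ref{Cor:deep}(a) the interval $[-3d/4,3d/4]$ consists of neck points of any prescribed precision. By Lemma \ref{Lem:concave}(b), the leaves over $[-d/2,d/2]$ have scale $\asymp r$ and area $\asymp a:=\area\Sigma_0$. The metrics $g(t)$ and $g(t')$ are $C$-bilipschitz on $N$.

Let $C_1$ be large compared with these constants. Choose $y=\sigma(s)$ within distance $2C_1r$ of $x'$ such that the slab $N'$ over $[s-C_1r,s+C_1r]$ lies in $N$. At time $t'$, the slab $N'$ has $|{\Rm}|\leq Cr^{-2}$ and is $C$-bilipschitz to a flat product whose meridian has length $\asymp r$. The resulting volume bound in $\td M(t')$ gives $r(y,t')\geq cr$. The meridian lifts to a closed loop of length at most $Cr$ in $\td M(t')$, but it is not contractible in $N'$. This gives $r(y,t')\leq Cr$. It follows that
\[ r(y,t')^{-1}\vol B\big(y,t',r(y,t')\big)\leq Ca. \]

At time $t$, both sides of $\Sigma_s$ have volume at least $cda$. By \eqref{eq:vol}, the same holds at time $t'$. So $(y,t')$ is $cd$-deep by Lemma \ref{Lem:volume}. Lemma \ref{Lem:basic}(a) and Corollary \ref{Cor:deep}(b) transfer both conclusions from $y$ to $x'$.
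\end{proof}

\subsection{Curvature control at deep points}
\begin{Proposition}\label{Prop:curv}
There is a $\Lambda<\infty$ such that the following holds at thin late points. If $(x,t)$ is $d$-deep and $d\leq\sqrt t$, then $|{\Rm}|(x,t)\leq\Lambda d^{-2}$.
\end{Proposition}

\begin{proof}
Suppose that $Q=|{\Rm}|(x,t)>\Lambda d^{-2}$, where $\Lambda$ is large. Since $Qr^2\leq1$, we have $d\geq\sqrt\Lambda\,r$. So by Corollary \ref{Cor:deep}(a) and Lemma \ref{Lem:neck}(d), $Qr^2$ is as small as we like. Put $\rho=c_0^2Q^{-1/2}$. Then $r/c_0\leq\rho\leq c_0d$. Let $N$ be the slab over $[-\rho,\rho]$.

Assume first that $N$ survives until time $t-\rho^2$ with $|{\Rm}|\leq\rho^{-2}$. By Shi's estimate, $|{\Rm}|\geq Q/2$ on $B(x,t,c_1Q^{-1/2})$, where $c_1$ depends only on $c_0$. As $Qr^2$ is small, this ball contains the slab over an interval of length $c_1Q^{-1/2}$. Lemma \ref{Lem:concave}(b) then gives $\frac12c_1Q^{1/2}\leq C/d$, which is false for large $\Lambda$.

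So by (F2) there is a latest time $t'\in[t-\rho^2,t]$ at which some $x'\in N$ satisfies
\[ Q':=|{\Rm}|(x',t')\geq\rho^{-2}=c_0^{-4}Q. \]
By Lemma \ref{Lem:step}, $(x',t')$ is $d'$-deep for $d'=c_0d$, and $r':=r(x',t')\geq c_0r$. Thus
\[ Q'd'^2\geq c_0^{-2}Qd^2>\Lambda\qquad\text{and}\qquad Q'r'^2\geq c_0^{-2}Qr^2. \]
Therefore $(x',t')$ is again a counterexample, and we can repeat the construction.

If the first point has $r\geq w\sqrt t$, then $Qr^2\geq\Lambda w^2$. Hence the product $Qr^2$ exceeds $1$ after a number of steps that depends only on $w$, which is impossible. All points produced in these steps are thin and late. Indeed, their times lie in $[t/2,t]$, because the time steps decrease geometrically, and the scale of the $j$-th point lies between $c_0^jw\sqrt t$ and $\sqrt{t/\Lambda}$.
\end{proof}

\subsection{Persistence of tubes}
\begin{Proposition}\label{Prop:persist}
There is a $K<\infty$ such that for all $L>1$ and $D<\infty$ there is a $D'<\infty$ for which the following holds at thin late points. Suppose that $(x,t)$ is $D'\sqrt t$-deep, and put $t_0=t/L$. Then $x$ survives until time $t_0$, the point $(x,t_0)$ is $D\sqrt{t_0}$-deep, and $r(x,t_0)$ equals $r$ up to a factor $C(L)$. Moreover, $B(x,t_0,D\sqrt{t_0})$ survives until time $t$, and on this set
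\[ |{\Rm}|\leq Kt'^{-1},\qquad|\nabla{\Rm}|\leq Kt'^{-3/2}\qquad\text{at all times }t'\in[t_0,t]. \]
\end{Proposition}

\begin{proof}
First let $(x,t)$ be $\sqrt t$-deep. We use Lemma \ref{Lem:step} with $d=\sqrt t$ and $\rho^2=\tau t$, where $\tau=c_0^2/2\Lambda$. For every $t'$ to which that lemma applies, Proposition \ref{Prop:curv} gives
\[ |{\Rm}|\leq\Lambda c_0^{-2}t^{-1}=\tfrac12\rho^{-2}\qquad\text{on }N\text{ at time }t'. \]
By continuity and (F2), the lemma therefore applies to all $t'\in[(1-\tau)t,t]$. So $P(x,t,\rho/2,-\tau t)$ is non-singular with $|{\Rm}|\leq C/t$, and $r(x,t')\asymp r$ at these times. Shi's estimate bounds $|\nabla{\Rm}|(x,t')$ for $t'\geq(1-\tau/2)t$.

Now let $(x,t)$ be $D_1\sqrt t$-deep with $D_1$ large, and let $N$ be the slab over $[-\frac12D_1\sqrt t,\frac12D_1\sqrt t]$. All points of $N$ are $\sqrt t$-deep, so the bounds above hold on all of $N$. Let $t'\in[(1-\tau/2)t,t]$. Then $g(t')$ and $g(t)$ are $C$-bilipschitz on $N$. At time $t'$, the two boundary leaves of $N$ therefore have distance at least $cD_1\sqrt t$ from $x$. They are separated by the leaf through $x$, whose diameter is at most $Cr$. Apply Corollary \ref{Cor:deep}(b) to a minimizing geodesic between them. After decreasing $c$, we find that $(x,t')$ is $cD_1\sqrt{t'}$-deep and that
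\[ B(x,t',cD_1\sqrt{t'})\subset N\subset B(x,t,D_1\sqrt t). \]
A number of such steps that depends only on $L$ takes us to time $t_0$.
\end{proof}

\section{Preparations for the main argument}\label{sec:prep}
\subsection{Evolution of areas}
The first lemma is the estimate of Hamilton \cite[Section 11]{Ham} and Perelman \cite{Per3}, with an extra flat factor. Let $\pr$ denote the projection $M\times\IR^2\to\IR^2$.

\begin{Lemma}\label{Lem:disk}
On a time-interval without surgeries, let $\zeta_t\subset M(t)\times\IR^2$ be a smooth family of embedded contractible loops with curvature vector $k$. Let $\cA(t)$ be the least area of a disk spanning $\zeta_t$. Then, in the forward barrier sense,
\[ \cA'\leq\frac{3\cA}{4t}-2\pi+\int_{\zeta_t}\big|(\partial_t\zeta_t)^\perp-k\big|+C\max_{M(t)}|{\Rm}|\cdot\diam\pr(\zeta_t)\cdot\length\zeta_t. \]
\end{Lemma}

\begin{proof}
By \cite{Mor,HH} there is a least area disk, and it is a branched minimal immersion that is smooth up to the boundary. Let $\nu$ be its outward conormal. Varying the metric and the boundary gives
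\[ \cA'\leq-\int\tr_\Pi\Ric+\int_{\zeta_t}\langle\partial_t\zeta_t,\nu\rangle, \]
where $\Pi$ is the tangent plane. Let $a_1,a_2$ be the singular values of the projection $\Pi\to TM$, and let $K_{ij}$ be the sectional curvatures of $M$ in an adapted orthonormal frame. Then
\[ \tr_\Pi\Ric-\sec\Pi=\tfrac12R-(1-a_1^2)(1-a_2^2)K_{12}-(1-a_1^2)K_{13}-(1-a_2^2)K_{23}. \]
On the disk $|\nabla{\pr}|^2=2-a_1^2-a_2^2$, so the right-hand side is at least $-\frac3{4t}-C|{\Rm}||\nabla{\pr}|^2$. Since $\pr$ is harmonic on the disk, integration by parts gives $\int|\nabla{\pr}|^2\leq\diam\pr(\zeta_t)\cdot\length\zeta_t$. Finally, the Gauss equation and Gauss--Bonnet give
\[ \int\sec\Pi\geq2\pi+\int_{\zeta_t}\langle k,\nu\rangle, \]
because branch points contribute with the favorable sign.
\end{proof}

\begin{Lemma}\label{Lem:map}
Fix a metric on $M$. There is an $A_1<\infty$ such that for every $t\geq T_1$ there is a Lipschitz homotopy equivalence $f:M\to M(t)$ with $\int_M|\Lambda^2df|\leq A_1t$.
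\end{Lemma}

\begin{proof}
Triangulate $M$. Let $V$ be the $2$-skeleton and $n$ the number of its faces. Let $a(t)$ be the infimum of the areas of Lipschitz maps $V\to M(t)$ that induce an isomorphism on $\pi_1$. We claim that
\begin{equation}\label{eq:skeleton}
t^{-3/4}a(t)-4\pi nt^{1/4}\quad\text{is non-increasing}.
\end{equation}
By (F3) it suffices to consider an interval $[t_1,t_2]$ without surgeries.

Take an almost minimizing map at time $t_1$. We may assume that its restriction to each edge is a smooth curve $\phi:[0,1]\to M$ that is constant near the endpoints. Given $\eps>0$, evolve these curves with fixed endpoints by
\[ \partial_t\phi=\mu\nabla_x\phi_x,\qquad\mu=(\eps^2+|\phi_x|^2)^{-1}. \]
Up to reparameterization, this is the curve shortening flow of the graph $x\mapsto(\phi(x),\eps x)$.

The solution exists on all of $[t_1,t_2]$. Indeed, $e=|\phi_x|^2$ satisfies
\[ \partial_te=(\mu e_x)_x-2\mu|\nabla_x\phi_x|^2-2\Ric(\phi_x,\phi_x), \]
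and $e_x=0$ at the endpoints. So $e$ is bounded independently of $\eps$, and for fixed $\eps$ the equation is uniformly parabolic. After embedding $M$ in a Euclidean space, each component $\psi$ of $\phi_x$ solves an equation $\psi_t=(\mu\psi_x+h)_x$ with bounded $h$ and zero flux at the endpoints. The De Giorgi--Nash and Schauder estimates now bound all derivatives.

Identify a face with an equilateral triangle of side $\eps$ in $\IR^2$. The graphs over its edges form an embedded contractible loop in $M(t)\times\IR^2$. This loop moves by curve shortening away from three fixed corners, and its length is bounded independently of $\eps$. Rounding off a corner contributes at most $\pi+o(1)$ to the integral in Lemma \ref{Lem:disk}. In the limit of the rounding, the least spanning area therefore satisfies
\[ \cA'\leq\frac{3\cA}{4t}+\pi+O(\eps) \]
in the integrated sense. At time $t_1$, the graph of the original face is a competitor, and its area tends to the area of that face as $\eps\to0$. At time $t_2$, the spanning disks project to a competitor for $a(t_2)$. Summing over the faces and letting $\eps\to0$ proves \eqref{eq:skeleton}. Hence $a(t)\leq Ct$.

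Since $M$ is aspherical, an almost minimizing map $V\to M(t)$ extends to a Lipschitz homotopy equivalence $f_0:M\to M(t)$. We modify it as in \cite{Whi}. Identify each $3$-simplex with the unit ball by a fixed bilipschitz map, and put
\[ f(y)=f_0(y/|y|)\quad\text{for }|y|\geq\eta,\qquad f(y)=f_0(y/\eta)\quad\text{for }|y|\leq\eta. \]
The integral of $|\Lambda^2df|$ over the ball is at most the area of $f_0$ on its boundary plus $\eta\int|\Lambda^2df_0|$. For small $\eta$ this proves the lemma.
\end{proof}

\subsection{Short loops that span disks of bounded area}
\begin{Proposition}\label{Prop:loop}
There is an $A_2<\infty$ such that for every $\lambda>0$ there is a $D<\infty$ for which the following holds at thin late points. If $(x,t)$ is $D\sqrt t$-deep, then $B(x,t,D\sqrt t)$ contains a non-constant geodesic loop of length less than $\lambda\sqrt t$ that spans a disk of area less than $A_2t$.
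\end{Proposition}

\begin{proof}
Rescale so that $t=1$, and let $D$ be large. The constants $C$ below do not depend on $D$. The interval $[-3D/4,3D/4]$ consists of neck points. The slab over it is diffeomorphic to $T^2\times[0,1]$, and by Proposition \ref{Prop:curv} it has $|{\Rm}|\leq\Lambda$. Take $f$ from Lemma \ref{Lem:map}, and let $\omega$ be the push-forward under $f$ of the measure $|\Lambda^2df|\,d{\vol}$. Its total mass is at most $A_1$.

\emph{Step 1: Choice of a solid torus.} Start at $s_0=-D/2$, and put $r_j=r(\sigma(s_j),1)$ and $s_{j+1}=s_j+3r_j$ until $D/2$ is reached. The slabs over the intervals $[s_j-r_j,s_j+r_j]$ are disjoint, and $\sum r_j\geq D/4$. So one of them, $N$, with scale $r_*$, satisfies $\omega(N)\leq4A_1r_*/D$. By section \ref{sec:top}, $N$ is a boundary collar of a $\pi_1$-injective solid torus $S$. Let $\td S\approx D^2\times\IR$ be a component of the preimage of $S$ in $\td M(1)$, let $\langle\gamma\rangle$ be its stabilizer, and let $\td N\subset\td S$ be the preimage of $N$.

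\emph{Step 2: Choice of a sphere.} Let $\Phi:H\to\td M$ be the bilipschitz map from a Hadamard manifold given by Lemma \ref{Lem:Hadamard}(a). The map $\td f\circ\Phi$ is proper, Lipschitz and of degree $\pm1$. Let $h_\rho$ be its restriction to the sphere of radius $\rho$ around a fixed point of $H$. Put
\[ W(\rho)=\area\big(h_\rho|_{h_\rho^{-1}(\td S)}\big)+\frac D{r_*}\area\big(h_\rho|_{h_\rho^{-1}(\td N)}\big). \]
The set $\td f^{-1}(\td S)$ is invariant under $\gamma$, with compact quotient $f^{-1}(S)$. Fix a bounded fundamental domain for this action. By Lemma \ref{Lem:Hadamard}(b), the image under $\Phi$ of the ball of radius $\rho$ meets at most $C\rho+O(1)$ of its translates. The coarea formula gives
\[ \int_0^\rho W\leq\big(C\rho+O(1)\big)\Big(\omega(S)+\frac D{r_*}\omega(N)\Big)\qquad\text{as }\rho\to\infty. \]
So $W(\rho)\leq C$ for some arbitrarily large $\rho$. Let $h$ be a smooth approximation of such an $h_\rho$ that satisfies the same bound.

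The collar $\td N$ is foliated by cylinders that are $2$-bilipschitz to flat ones. By the coarea formula, one of them, $Z$, is transverse to $h$ and has the property that the circles of $h^{-1}(Z)$ have images of total length at most $C/D$. Let $S'\subset\td S$ be the solid cylinder bounded by $Z$, and let $\ell$ be its core line.

\emph{Step 3: Extraction of a disk.} Fix a point of $\ell$ and a meridian disk of $\td S$ through it. If $\rho$ is large, then $h$ misses this disk and has winding number $\pm1$ around the point. So $h$ has intersection number $\pm1$ with one half of $\ell$. Each component of $h^{-1}(S')$ is mapped to one side of the disk. Hence one of these components has non-zero intersection number with $\ell$. This number is the sum of the winding numbers of its boundary circles around $Z$. So some circle of $h^{-1}(Z)$ is essential in $Z$.

Choose an innermost essential circle, and let $\zeta$ be its image. The adjacent component of $S^2\setminus h^{-1}(Z)$ on its inner side is a planar domain whose other boundary circles are inessential in $Z$. Fill these by disks in $Z$ of total area at most $C/D^2$. We obtain a disk that spans $\zeta$ and lies on one side of $Z$. Since $\zeta$ has non-zero linking number with $\ell$ in the contractible manifold $\td M(1)$, this side is $S'$. So the disk has area at most $C$.

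\emph{Step 4: Straightening.} Project to $M(1)$ and pick a point $y\in\zeta$. As $\zeta$ has length at most $C/D$ and $|{\Rm}|\leq\Lambda$ nearby, $\zeta$ lifts under $\exp_y$ to a path in $T_yM$ starting at $0$. The straight segment with the same endpoints projects to a geodesic loop of length at most $C/D$. This loop is homotopic to $\zeta$ inside $B(y,1,C/D)$, by a homotopy of area at most $C/D^2$. It is non-constant, because $\zeta$ is essential in the slab $T^2\times[0,1]$, which contains this ball. Now choose $D$ with $C/D<\lambda$.
\end{proof}

\section{The main argument}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
We show that $\min r(\cdot,t)\geq c\sqrt t$ on $M(t)$ for all large $t$. Suppose not. Then there are $t_i\to\infty$ and $y_i\in M(t_i)$ with $r(y_i,t_i)/\sqrt{t_i}\to0$.

We choose constants in the following order. Take $A_2$ from Proposition \ref{Prop:loop} and fix $L>(1+A_2/2\pi)^4$. Let $\lambda$ be small in terms of $L$ and the constant $K$ of Proposition \ref{Prop:persist}. Take $D$ from Proposition \ref{Prop:loop} and $D'$ from Proposition \ref{Prop:persist}. Finally, let $w>0$ be small and $i$ large, and write $t=t_i$ and $t_0=t/L$.

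By Lemma \ref{Lem:thickpoint}, we can join $y_i$ by a minimizing geodesic to a point where $r\geq w_0\sqrt t$. This geodesic contains a point $x$ with $r(x,t)=w\sqrt t$. By Lemma \ref{Lem:distance}, both endpoints have distance more than $D'\sqrt t$ from $x$. So $(x,t)$ is $D'\sqrt t$-deep, and Proposition \ref{Prop:persist} applies. By Proposition \ref{Prop:loop}, the ball $B(x,t_0,D\sqrt{t_0})$ contains a non-constant geodesic loop of length less than $\lambda\sqrt{t_0}$ that spans a disk of area less than $A_2t_0$.

Keep this loop fixed during $[t_0,t]$. The bounds on $\Rm$ and $\nabla{\Rm}$ control the change of the metric and of the connection along it. So at all these times its length is at most $C(K,L)\lambda\sqrt{t_0}$, and its curvature away from the base point is at most $C(K,L)/\sqrt{t_0}$. The exterior angle at the base point is at most $\pi$. Round off this corner and perturb the loop so that it becomes embedded. If $\lambda$ is small, we obtain a smooth contractible loop whose total curvature is less than $3\pi/2$ throughout $[t_0,t]$, and whose least spanning area satisfies $\cA(t_0)<A_2t_0$.

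Lemma \ref{Lem:disk}, applied in $M\times\{0\}$, gives $\cA'(t')\leq\frac3{4t'}\cA(t')-\frac\pi2$ between surgery times. By (F3), $\cA$ does not jump up at surgery times. Hence $t'^{-3/4}\cA(t')+2\pi t'^{1/4}$ is non-increasing on $[t_0,t]$. Since $\cA(t)\geq0$, we get
\[ 2\pi L^{1/4}\leq A_2+2\pi, \]
contrary to the choice of $L$.

Thus $|{\Rm}|\leq r^{-2}<Ct^{-1}$ for large $t$ on each of the finitely many aspherical components. By (F2), no surgeries occur on them after some time. The other components present at that time are spheres, and by (F3) they disappear in finite time. Since surgery times are discrete, the total number of surgeries is finite.
\end{proof}

\begin{thebibliography}{Bam4}
\bibitem[AG]{AG} S. Altschuler, M. Grayson, \emph{Shortening space curves and flow through singularities}, J. Differential Geom. 35 (1992), 283--298.
\bibitem[Bam1]{Bam1} R. Bamler, \emph{Long-time analysis of 3 dimensional Ricci flow I}, arXiv:1112.5125.
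\bibitem[Bam2]{Bam2} R. Bamler, \emph{Long-time analysis of 3 dimensional Ricci flow II}, arXiv:1210.1845.
\bibitem[Bam3]{Bam3} R. Bamler, \emph{Long-time analysis of 3 dimensional Ricci flow III}, arXiv:1310.4483.
\bibitem[Bam4]{Bam4} R. Bamler, \emph{Long-time behavior of 3-dimensional Ricci flow}, Introduction and parts A--D, Geom. Topol. 22 (2018); arXiv:1411.6658, 1411.6655, 1411.6649, 1411.6647, 1411.6642.
\bibitem[CGT]{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
\bibitem[Gut]{Gut} L. Guth, \emph{Volumes of balls in large Riemannian manifolds}, Ann. of Math. 173 (2011), 51--76.
\bibitem[Ham]{Ham} R. Hamilton, \emph{Non-singular solutions of the Ricci flow on three-manifolds}, Comm. Anal. Geom. 7 (1999), 695--729.
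\bibitem[Hat]{Hat} A. Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes.
\bibitem[Hem]{Hem} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in: Combinatorial group theory and topology, Ann. of Math. Stud. 111 (1987), 379--396.
\bibitem[HH]{HH} E. Heinz, S. Hildebrandt, \emph{Some remarks on minimal surfaces in Riemannian manifolds}, Comm. Pure Appl. Math. 23 (1970), 371--377.
\bibitem[KaL]{KaL} M. Kapovich, B. Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.
\bibitem[KL]{KL} B. Kleiner, J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2858.
\bibitem[Lee]{Lee} B. Leeb, \emph{3-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. 122 (1995), 277--289.
\bibitem[Lot1]{Lot1} J. Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. 85 (2010), 485--534.
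\bibitem[Lot2]{Lot2} J. Lott, \emph{Under Ricci flow, a 3-torus goes flat}, arXiv:2608.30027.
\bibitem[LS]{LS} J. Lott, N. \v{S}e\v{s}um, \emph{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014), 1--32.
\bibitem[Mor]{Mor} C. B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. 49 (1948), 807--851.
\bibitem[MT]{MT} J. Morgan, G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. 3, Amer. Math. Soc., 2007.
\bibitem[MW]{MW} O. Munteanu, J. Wang, \emph{Comparison theorems for three-dimensional manifolds with scalar curvature bound}, arXiv:2105.12103.
\bibitem[Per1]{Per1} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem[Per2]{Per2} G. Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.
\bibitem[Per3]{Per3} G. Perelman, \emph{Finite extinction time for the solutions to the Ricci flow on certain three-manifolds}, arXiv:math/0307245.
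\bibitem[Ste]{Ste} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.
\bibitem[Whi]{Whi} B. White, \emph{Infima of energy functionals in homotopy classes of mappings}, J. Differential Geom. 23 (1986), 127--142.
\end{thebibliography}

\end{document}
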